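\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Th}{{\cal T}}
\newcommand{\W}{{\cal W}}
\newcommand{\F}{{\cal F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\begin{document}
\centerline{\Huge \sf The packing dimension of the}
\vspace{0.5cm}
\centerline{\Huge \sf points of infinite multiplicity}
\vspace{0.5cm}
\centerline{\Huge \sf of planar Brownian motion}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Let $\Th_\alpha$ be the set of points from which a planar Brownian motion makes asymptotically $\alpha\log(1/r)$ excursions reaching distance $r$. Its Hausdorff dimension is known to be $2-c^*\alpha$, with an implicit constant $c^*\in(0.61,0.76)$. We prove a variational formula for its packing dimension for all $0<\alpha<2/c^*$. It follows that the two dimensions differ throughout this range, and that there is a critical value $\alpha_P\in(0,2]$ such that
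$$
\dim_P\Th_\alpha=2-(2\log 2-1)\,\alpha\quad\mbox{a.s.}
$$
holds exactly for $\alpha\le\alpha_P$.

\section{Introduction}
This article is concerned with the size of the set of points to which a planar Brownian motion returns exceptionally often. Points of infinite multiplicity were discovered in \cite{DEK}. Bass, Burdzy and Khoshnevisan \cite{BBK} classified them by counting the excursions from the point, and constructed random measures on the resulting sets. That construction was extended in \cite{AHS} and \cite{Jego}. A different classification, by the time spent in small discs, is the subject of \cite{DPRZ}.

\subsection{Motivations}
The Hausdorff dimension of the sets of \cite{BBK} is asked for in the list of open problems in \cite{MP}. It was determined very recently by A\"{\i}d\'ekon, Qian and Zeitouni \cite{AQZ}, in terms of a constant for which no closed form is known. To our knowledge the packing dimension has not been determined for any value of the parameter, and it was not known whether the two dimensions agree.

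There is a specific reason to ask. For the thick points of \cite{DPRZ}, coverings by discs of equal size already give the Hausdorff dimension. It is pointed out in \cite{AQZ} that the corresponding first moment bound is not sharp for excursion counts. This alone says nothing about the packing dimension, because most of the discs counted by the first moment might contain no thick point. We show that for small thickness the first moment exponent is exactly the packing dimension, and that for large thickness it is not.

\subsection{The thick points: definition and known results}
\subsubsection{The sets and their Hausdorff dimension}
Let $B$ be a planar Brownian motion started at the origin. Denote by $N(x,r)$ the number of excursions of $B$ from $x$ that reach distance $r$ from $x$ and are completed before $B$ leaves the unit disc. For $\alpha>0$ put
$$
\Th_\alpha:=\Big\{x\,:\ \lim_{r\to0}\frac{N(x,r)}{\log(1/r)}=\alpha\Big\}.
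$$
The bound $\dim_H\Th_\alpha\le2-\alpha/e$ is due to \cite{BBK}. The bound $\dim_H\Th_\alpha\ge2-\alpha$ was proved there for $\alpha<\frac12$, and in \cite{AHS}, \cite{Jego} for $\alpha<2$. By \cite[Theorems 1.1 and 1.3]{AQZ} there is a constant $c^*\in(0.61,0.76)$ such that, for each fixed $\alpha\le 2/c^*$,
\begin{equation}\label{aqz}
\dim_H\Th_\alpha=2-c^*\alpha\quad\mbox{a.s.},
\end{equation}
while $\Th_\alpha$ is a.s. empty for $\alpha>2/c^*$. This is the only result of \cite{AQZ} that we use.

\subsubsection{The interaction of scales}
The number $N(x,r)$ cannot be read off from the path outside any small disc around $x$. Two excursions from such a disc merge into one if the path fails to reach $x$ between them. The cost of producing an excursion is therefore spread over all finer scales, and there is some freedom in how it is spread. The Hausdorff dimension requires the cost to be low at every scale. The packing dimension requires it to be very low along a sequence of scales, and not to grow too fast in between.

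\subsection{Dimension results}
Throughout, $\kappa:=2\log2-1=0.386\ldots$ In Theorem \ref{main} we show that for $0<\alpha<2/c^*$ the packing dimension of $\Th_\alpha$ is a.s. constant, and is given by a variational problem for a birth and death chain. Explicit consequences are drawn in Corollary \ref{explicit}: there is $\alpha_P\in(0,2]$ such that a.s.
$$
\dim_P\Th_\alpha=2-\kappa\alpha,\ \ \mbox{ if }\ 0<\alpha\le\alpha_P,
$$
and
$$
2-c^*\alpha<\dim_P\Th_\alpha<2-\kappa\alpha,\ \ \mbox{ if }\ \alpha_P<\alpha<2/c^*.
$$
Since $2/c^*>2.6$, both regimes occur. Thus $\dim_P\Th_\alpha>\dim_H\Th_\alpha$ for every $\alpha\in(0,2/c^*)$, and the packing spectrum has a phase transition which the Hausdorff spectrum does not have. We do not obtain the value of $\alpha_P$, nor a closed form above $\alpha_P$, and we do not treat the endpoint $\alpha=2/c^*$.

\subsubsection{The method for proving the variational formula}
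We record the order in which $B$ visits a sequence of circles around $x$. This coding and the multiscale second moment method go back to \cite{DPRZ}. The comparison of visits to nearly concentric circles with a birth and death chain is used in \cite{AQZ}. Laws of the path seen from a typical thick point appear in \cite{BBK} and \cite{AHS}. In section \ref{two} we pass in both directions between such laws and random measures on $\Th_\alpha$, while keeping track of the favourable scales.

\subsubsection{Reduced trees and the explicit constant}
In section \ref{three} the visits are encoded by a critical Galton--Watson tree. The constant $\kappa$ is the cost of having at least $t$ vertices in each generation $t$ with descendants in a given generation $T$. The main difficulty is to continue the cheapest such trees beyond $T$. The right number of lines of descent must survive forever, and the additional cost up to generation $T+d$ must be $O(d)$, however small $d/T$ is. We achieve this by leaving each population untouched until it has lost three quarters of its size, and only then forcing it to survive (Lemmas \ref{rescue} and \ref{family}).

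\section{A variational formula for the packing dimension}\label{two}
We write $\Pb,\Eb$ for the law of $B$ and its expectation, and $D(x,r)$ for the open disc. The letter $C$ denotes constants that may change from line to line. We use the following standard facts (see \cite[Chapters 2 and 10]{Fal}, \cite[Theorem 8.8]{Mat}). Packing dimension is countably stable and is at most the upper box dimension. For a Borel set $A$, $\dim_PA$ is the supremum of those $d$ for which some nonzero finite measure $\mu$ carried by $A$ satisfies
$$
\limsup_{r\to0}\frac{\log\mu(D(x,r))}{\log r}\ge d\quad\mbox{for $\mu$-a.e. }x.
$$
If $\dim_HA>d>0$, then $A$ carries a probability measure with $\mu(D(x,r))\le Cr^d$ for all $x,r$.

A {\it word of order $n$} is a nearest neighbour path on $\{0,\dots,n\}$ that starts at $1$ and ends at its first visit to $0$. Let $P(v)$ be the probability of the word $v$ for the chain with
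$$
p(j,j\pm1)=\frac{2j\mp1}{4j}\quad(1\le j<n),\qquad p(n,n-1)=1 .
$$
This chain describes the successive visits of a simple random walk to the levels $0,1,4,\dots,n^2$. Erasing the letters $n+1$ in a word of order $n+1$, and then the repetitions, gives a word of order $n$, its {\it trace}. Let $\W$ be the Polish space of sequences $w=(w^n)_{n\ge1}$ in which $w^n$ has order $n$ and is the trace of $w^{n+1}$. For a measure $Q$ on $\W$ and a word $v$ of order $n$ we write $Q(v):=Q\{w^n=v\}$.

The number of passages of $w^n$ from $n$ down to $j$ is nonincreasing in $n>j$. Call its limit $U_j(w)$, and put
$$
\W_a:=\{w\in\W\,:\ U_j(w)/j^2\to a\}.
$$

\begin{defn}\label{att}
A triple $(a,b,\gamma)$ of positive numbers is called attainable if there are a nonzero finite measure $Q$ carried by $\W_a$, measures $Q_k\le Q$, $k\ge1$, and a constant $C$, such that for all $n$ and all words $v$ of order $n$
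\begin{eqnarray}
Q(v)&\le& Ce^{bn^2}P(v),\label{a1}\\
Q_k(v)&\le& Ce^{\gamma k^2+b(n^2-k^2)}P(v)\quad\mbox{for }k\le n,\label{a2}
\end{eqnarray}
and such that $Q\le\sum_{k\ge l}Q_k$ for every $l$.
\end{defn}
One should think of $Q_k$ as the part of $Q$ for which the scale $k$ is favourable. Note that (\ref{a1}) alone makes $(a,b,b)$ attainable.

\begin{rem}\label{tame}
Call a word $M$-tame if it visits each $j\ge1$ at most $Mj^6$ times, and call $w\in\W$ $M$-tame if all $w^n$ are. At each visit to $j$ the chain has probability at least $1/(2j)$ of never returning. Moreover no $w^n$ visits $j$ more often than $w^{j+1}$ does. By (\ref{a1}), the $Q$-measure of more than $j^6$ visits to $j$ is thus summable in $j$, and $Q$-a.e. $w$ is $M$-tame for some $M$. Restricting $Q$ and the $Q_k$, we may always assume that $Q$ is carried by a compact set of $M$-tame elements of $\W_a$.
\end{rem}

\begin{lem}\label{sum}
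If $(a,b,\gamma)$ and $(a',b',b')$ are attainable, then so is $(a+a',b+b',\gamma+b')$.
\end{lem}
\begin{proof}
Let $Q,Q_k$ and $Q'$ be corresponding measures, carried by $M$-tame sequences. Join two words $v,v'$ of the same order to a word $vv'$ by deleting the last letter of $v$ and the first letter of $v'$. This operation commutes with traces and adds the numbers $U_j$. We have $P(v)P(v')\le P(vv')$, and a given word arises from at most $2M$ pairs of $M$-tame words. Hence the images of $Q\otimes Q'$ and $Q_k\otimes Q'$ have the required properties.
\end{proof}

We now attach words to points of the plane. Fix $\lambda>0$ and $\rho\in(0,1)$, and put $r_j:=\rho e^{-\lambda j^2}$, $\eps_0:=(1-e^{-\lambda})/4$. Let $\Sigma$ be a half-open square of side $\eps_0r_3$. For $j\ge1$, the {\it cells of order $j$} are the squares of that dyadic subdivision of $\Sigma$ whose side lies in $(\eps_0r_{j+2}/2,\eps_0r_{j+2}]$. The only cell of order $0$ is $\Sigma$.

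For $x\in\Sigma$ let $c_j(x)$ be the cell of order $j$ containing $x$. Let $D_j(x)$ be the open disc of radius $r_j$ around the centre of $c_j(x)$, and $\Gamma_j(x)$ its boundary. The discs $D_0$, $D_1$ do not depend on $x$, and for $j\ge1$
\begin{equation}\label{nest}
D(x,r_{j+1})\subset D_j(x),\qquad \overline{D_j(x)}\subset D_{j-1}(x)\cap D(x,r_{j-1}).
\end{equation}
Let $\sigma$ be the hitting time of $\Gamma_1$, and $\tau$ the next hitting time of $\Gamma_0$. List the circles among $\Gamma_0(x),\dots,\Gamma_n(x)$ successively visited by $B[\sigma,\tau]$, omitting immediate repetitions. Their indices form a word $X^n(x)$, which depends on $x$ only through $c_n(x)$. We put $X(x):=(X^n(x))_{n\ge1}$.

\begin{lem}\label{kernel}
The following estimates are uniform in $x$, $n$ and the starting point.
\begin{itemize}
\item[(i)] Start $B$ on $\Gamma_j(x)$, $1\le j\le n$, and stop it when it hits another of the circles $\Gamma_0(x),\dots,\Gamma_n(x)$. On a neighbouring circle $\Gamma_i(x)$, the law of the end point has density $p(j,i)\exp(O(e^{-\lambda j}))$ with respect to normalized arc length.
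\item[(ii)] For every $M$ there is $C$ such that $C^{-1}P(v)\le\Pb(X^n(x)=v)\le CP(v)$ for all $M$-tame words $v$ of order $n$.
\item[(iii)] $X(x)\in\W_a$ if and only if the number of excursions of $B[\sigma,\tau]$ from $x$ reaching distance $r$ is asymptotic to $(a/\lambda)\log(1/r)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For each fixed $j$ the densities are bounded above and below, by Harnack's inequality and compactness. So let $j$ be large. By the Poisson formulas for a disc and for its exterior, the hitting law of $\Gamma_{j-1}(x)$ from any point of $\overline{D_j(x)}$ has density $1+O(e^{-\lambda j})$, and so has the hitting law of $\Gamma_{j+1}(x)$ from any point outside $D_j(x)$. This settles $j=n$.

For $j<n$, apply optional stopping to the logarithm of the distance to the centre of $D_{j+1}(x)$. It shows that $\Gamma_{j\pm1}(x)$ is hit first with probability $p(j,j\pm1)+O(e^{-\lambda j})$. Subtract from the hitting law of one circle the contribution of the paths that meet the other circle first. What remains has density $p(j,j\pm1)+O(e^{-\lambda j})$, and $p(j,j\pm1)\ge\frac14$.

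(ii) This follows from (i), the strong Markov property, and $\sum_jj^6e^{-\lambda j}<\infty$.

(iii) Only finitely many excursions of the path into $D_j(x)$ reach $\Gamma_{j+1}(x)$, and one that reaches all the circles $\Gamma_n(x)$, $n>j$, contains $x$. Hence $U_j(X(x))$ is the number of excursions into $D_j(x)$ that contain $x$. The number of excursions from $x$ that hit $\Gamma_j(x)$ is therefore $(U_j(X(x))-1)^+$. Now use (\ref{nest}) and $\log(1/r_{j\pm1})\sim\lambda j^2$.
\end{proof}

\begin{prop}\label{lower}
If $(a,b,\gamma)$ is attainable and $\alpha b<2a$, then a.s. $\dim_P\Th_\alpha\ge2-\alpha\gamma/a$.
\end{prop}
\begin{proof}
Take $\lambda=a/\alpha$, so that $b<2\lambda$. Let $\rho=\frac1{10}$, and let $\Sigma$ be centred at $(\frac12,0)$. Choose $Q,Q_k$ as in Remark \ref{tame}. Until the last step we condition on $B$ hitting $\Gamma_1$ before it leaves the unit disc.

{\it Step 1: a set that avoids the circles.} Let $\Xi_j$ be the union of all circles $\Gamma_j(y)$, $y\in\Sigma$, and of the boundaries of all cells of order $j$. For $\delta<1$, the $\delta r_{j+5}$-neighbourhood of $\Xi_j$ has area at most $C\delta r_jr_{j+5}r_{j+2}^{-2}\le C\delta e^{-2\lambda j}$. We fix $\delta$ so small that the compact set
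$$
\Sigma_0:=\{x\in\Sigma\,:\ \mbox{dist}(x,\Xi_j)\ge\delta r_{j+5}\mbox{ for all }j\ge0\}
$$
has positive area. For a measure $Q'\le Q$ put
$$
f^{Q'}_n(x):=\frac{Q'(X^n(x))}{P(X^n(x))},\qquad \mu^{Q'}_n(dx):=f^{Q'}_n(x)\,\mathbb{I}_{\Sigma_0}(x)\,dx .
$$
By Lemma \ref{kernel}(ii),
\begin{equation}\label{first}
C^{-1}Q'(\W)\le\Eb f_n^{Q'}(x)\le CQ'(\W).
\end{equation}

{\it Step 2: two points.} We claim that there is $l_0$ such that, for $l\ge l_0$, for $x,y\in\Sigma_0$ with $|x-y|>r_{l+1}$, and for all $n,n'$,
\begin{equation}\label{second}
\Eb\big[f^{Q'}_n(x)f^Q_{n'}(y)\big]\le C\sup\{Q'(v)/P(v)\,:\ v\mbox{ of order }l+9\}.
\end{equation}
Put $m=l+8$. If $n\le m+1$, then $f_n^{Q'}(x)$ is bounded by the supremum, and (\ref{first}) suffices. So let $n>m+1$.

If $l_0$ is large, then $\overline{D_m(x)}$ meets none of the circles $\Gamma_j(y)$. For $j\le l+2$ this holds because $\delta r_{l+7}>2r_m$. For $j\ge l+3$ it holds because $r_{l+1}>4r_{l+3}$.

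Remove from $B[\sigma,\tau]$ the successive pieces leading from $\Gamma_{m+1}(x)$ to $\Gamma_m(x)$, and let $\cal G$ be generated by the remaining pieces. Then $X^{n'}(y)$ and $X^{m+1}(x)$ are $\cal G$-measurable. Given $\cal G$, the removed pieces are independent Brownian paths conditioned on their end points. Apply Lemma \ref{kernel}(i) to the joint law of the word and the end point of each piece, and to the law of the end point alone. Let $v$ be an $M$-tame word of order $n$, with trace $\bar v$ of order $m+1$. The error factors have a bounded product, so that
$$
\Pb(X^n(x)=v\,|\,{\cal G})\le C\,\frac{P(v)}{P(\bar v)}\,\mathbb{I}_{\{X^{m+1}(x)=\bar v\}} .
$$
Multiplying by $Q'(v)/P(v)$ and summing over $v$ gives $\Eb[f_n^{Q'}(x)|{\cal G}]\le Cf_{m+1}^{Q'}(x)$. Together with (\ref{first}) for $y$, this proves (\ref{second}).

{\it Step 3: limit measures.} By (\ref{a1}) and (\ref{second}),
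$$
\sup_n\Eb[\mu_n^Q(\Sigma)^2]\le C\sum_lr_l^2e^{b(l+9)^2}<\infty .
$$
Let $Q'$ range over the countable family formed by $Q$, the $Q_k$, and the remainders $(Q-\sum_{k=l}^{l'}Q_k)^+$. Along a subsequence, all variables $\mu_n^{Q'}(c)$, with $c$ a cell, converge weakly in $L^2$. The limits are nonnegative and additive in $c$. The sets $c\cap\Sigma_0$ are compact and relatively open, so the limits define random measures $\mu^{Q'}$ on $\Sigma_0$, determined by $B[0,\tau]$. Write $\mu:=\mu^Q$ and $\mu^k:=\mu^{Q_k}$.

By (\ref{first}), $\Eb\mu(\Sigma)>0$. Linear inequalities pass to weak limits, and the masses of the remainders tend to zero as $l'\to\infty$. Using (\ref{first}) again we get
\begin{equation}\label{cover}
\mu\le\sum_{k\ge l}\mu^k\quad\mbox{a.s., for every }l.
\end{equation}
On the event $\{Q(X^j(x))=0\}$ we have $\mu_n^Q(c_j(x))=0$ for $n\ge j$, hence a.s. $\mu(c_j(x))=0$. Since $Q$ is carried by a closed subset of $\W_a$, it follows that $X(x)\in\W_a$ for $\mu$-a.e. $x$.

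{\it Step 4: local dimension.} By (\ref{a2}) and (\ref{second}), passing to the limit first in $n$ and then in $n'$, we obtain for $k\ge l_0$
$$
\Eb\int\mu(c_k(x))\,\mu^k(dx)\le C\sum_{l\ge k}r_l^2\,e^{\gamma k^2+b((l+9)^2-k^2)}\le e^{-(2\lambda-\gamma)k^2+O(k)} .
$$
Let $d<2-\gamma/\lambda$, and let $A_i$ be the set of $x$ with $\mu(c_k(x))>e^{-d\lambda k^2}$ for all $k\ge i$. Markov's inequality shows that $\sum_k\Eb\mu^k(A_i)<\infty$, so $\mu(A_i)=0$ a.s. by (\ref{cover}). Since $D(x,\delta r_{k+5})\subset c_k(x)$ for $x\in\Sigma_0$, the upper local dimension of $\mu$ is $\mu$-a.e. at least $2-\gamma/\lambda=2-\alpha\gamma/a$.

{\it Step 5: probability one.} The path does not meet $\Sigma$ before $\sigma$. Since points are polar, Fubini's theorem shows that $\mu$-a.e. $x$ is never visited after $\tau$. By Lemma \ref{kernel}(iii), $\mu$ is carried by $\Th_\alpha$.

Now drop the conditioning, and set $\mu=0$ if $B$ leaves the unit disc before $\sigma$. Apply the construction to the Brownian motions $2^iB_{4^{-i}t}$, $i\ge0$. After scaling back, each resulting measure is carried by $\Th_\alpha$, for the reason just given. The event that the $i$-th measure is nonzero has a positive probability which does not depend on $i$, and it is determined by $B$ up to its exit from $D(0,2^{-i})$. By Blumenthal's zero-one law, a.s. infinitely many of these events occur.
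\end{proof}

\begin{prop}\label{converse}
Let $\alpha>0$, $0<d<2$ and $b>2$.
\begin{itemize}
\item[(i)] If $\Pb(\dim_H\Th_\alpha>d)>0$, then $(\alpha,b-d,b-d)$ is attainable.
\item[(ii)] If $\Pb(\dim_P\Th_\alpha>d)>0$, then $(\alpha,b,b-d)$ is attainable.
\end{itemize}
\end{prop}
\begin{proof}
Take $\lambda=1$. By countable stability we can choose $\rho$ and $\Sigma$ such that $\overline{D_0}\subset D(0,1)\setminus\{0\}$ and the hypothesis holds for $\Th_\alpha\cap\Sigma$. Let $\widetilde X^n(x)$ be the list of indices of the circles among $\Gamma_1(x),\dots,\Gamma_n(x)$ successively visited before $B$ leaves the unit disc, followed by the letter $0$. If $\Gamma_1$ is not visited, take the word $(1,0)$. As in Lemma \ref{kernel}(iii), $x\in\Th_\alpha$ if and only if $\widetilde X(x)\in\W_\alpha$. In particular this property is jointly Borel in $x$ and the path.

From $\Gamma_{j-1}(x)$ the path leaves the unit disc before hitting $\Gamma_j(x)$ with probability at least $1/(Cj)$, and there are $e^{O(j^2)}$ cells of order $j$. By the Borel--Cantelli lemma there is a.s. an $M$ such that all $\widetilde X(x)$, $x\in\Sigma$, are $M$-tame. For an $M$-tame word $v$ of order $n$ we have $\Pb(\widetilde X^n(x)=v)\le CP(v)$, because Lemma \ref{kernel}(i) applies to all steps except the at most $M$ steps from the letter $1$.

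Fix $M$ and an event $G$ of positive probability on which all $\widetilde X(x)$ are $M$-tame, and on which $\Th_\alpha\cap\Sigma$ carries a probability measure $\mu$ such that for $\mu$-a.e. $x$
\begin{equation}\label{small}
\mu(c_k(x))\le Me^{-dk^2}.
\end{equation}
Here (\ref{small}) is required for all $k$ in case (i), and for infinitely many $k$ in case (ii). These conditions are Borel in the path and $\mu$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, $\mu$ can thus be chosen as a universally measurable function of the path. Put
$$
Q(A):=\Eb\big[\mathbb{I}_G\,\mu\{x:\widetilde X(x)\in A\}\big],
$$
and define $Q_k$ in the same way, counting only those $x$ that satisfy (\ref{small}). Then $Q$ is carried by $\W_\alpha$, and $Q\le\sum_{k\ge l}Q_k$ for all $l$. Summing over the cells of order $n\ge k$, we get for $v$ of order $n$
$$
Q_k(v)\le Ce^{2(n+2)^2}e^{-dk^2}P(v)\le Ce^{bn^2-dk^2}P(v).
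$$
Likewise $Q(v)\le Ce^{bn^2}P(v)$. This proves (ii). In case (i) we have $Q=Q_n$, and the claim follows by taking $k=n$.
\end{proof}

The two propositions combine to give our general formula.

\begin{theo}\label{main}
For every $\alpha\in(0,2/c^*)$, almost surely
$$
\dim_P\Th_\alpha=\Delta(\alpha):=2-\alpha\,\inf\Big\{\frac\gamma a\,:\ (a,b,\gamma)\mbox{ attainable},\ \frac ba<\frac2\alpha\Big\}.
$$
\end{theo}
\begin{proof}
We first note that
\begin{equation}\label{base}
\big(a,(c^*+\eps)a,(c^*+\eps)a\big)\ \mbox{ is attainable for all }a,\eps>0 .
\end{equation}
For $a<2/c^*$ this follows from (\ref{aqz}) and Proposition \ref{converse}(i), and then for all $a$ from Lemma \ref{sum}. In particular $\Delta(\alpha)\ge2-c^*\alpha>0$.

Proposition \ref{lower} gives $\dim_P\Th_\alpha\ge\Delta(\alpha)$ a.s. Conversely, suppose that $\dim_P\Th_\alpha>d>0$ with positive probability. By Proposition \ref{converse}(ii), the triple $(\alpha,2+\eps^2,2+\eps^2-d)$ is attainable. By (\ref{base}) and Lemma \ref{sum}, so is
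$$
\big((1+\eps)\alpha,\ 2+\eps c^*\alpha+2\eps^2,\ 2-d+\eps c^*\alpha+2\eps^2\big).
$$
Since $c^*\alpha<2$, this triple satisfies $b/a<2/\alpha$ for small $\eps$. Letting $\eps\to0$ gives $\Delta(\alpha)\ge d$.
\end{proof}

\section{The explicit constant via reduced Galton--Watson trees}\label{three}
In this section $P$ also denotes the law of a plane Galton--Watson tree with offspring law $(2^{-k-1})_{k\ge0}$, or of a forest of finitely many independent such trees, and $E$ is the corresponding expectation. Let $\F_n$ be generated by the generations $0,\dots,n$, and let $Z_n$ be the size of generation $n$. The vertices that lie in generation $T$ or have a descendant there form the {\it $T$-reduced} forest. Let $Z^T_t$ be the size of its generation $t$. Then $I_t:=\lim_{T\to\infty}Z_t^T$ is the number of vertices of generation $t$ lying on an infinite ray.

We recall some classical facts (see \cite{FS} for reduced trees, and \cite{Kes}, \cite{LPP} for (c)).
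\begin{itemize}
\item[(a)] For one tree, $1-Es^{Z_n}=(n+\frac1{1-s})^{-1}$. Thus $P(Z_n>0)=\frac1{n+1}$ and $\mbox{Var}\,Z_n=2n$. Under $P^n:=P(\,\cdot\,|Z_n>0)$, the variable $Z_n$ is geometric with mean $n+1$.
\item[(b)] Under $P^T$ the $T$-reduced tree is a branching process in which a vertex of generation $t<T$ has $k\ge1$ children with probability $(1-p_t)p_t^{k-1}$, where $p_t=\frac1{T-t+1}$. Given this process up to generation $t$, the full subtrees of its vertices in generation $t$ are independent with law $P^{T-t}$.
\item[(c)] Kesten's size-biased tree has exactly one infinite ray, its spine. The probability that it coincides up to generation $n$ with a given tree $\omega$, and that the spine passes through a given vertex of generation $n$, is $P(\omega)$. Its density on $\F_n$ is therefore $Z_n$.
\item[(d)] Walk around the generations $0,\dots,n$ of one tree, record the generation plus one, and end with a step to $0$. Under $P$ this contour is a simple random walk started at $1$, reflected at $n+1$ and stopped at $0$. It makes $Z^n_t$ passages from $n+1$ down to $t$.
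\end{itemize}

Both the upper and the lower bound rest on one change of measure. Consider a forest with $K$ roots, and let $n<T$. Condition all roots to have descendants in generation $T$, and for $t<n$ replace the parameter $p_t$ in (b) by $q_t:=\frac1{t+K+1}$. The new law has density
$$
\Lambda_n=(T+1)^K\,\mathbb{I}_{\{Z_0^T=K\}}\prod_{t<n}\Big(\frac{q_t}{p_t}\Big)^{Z^T_{t+1}-Z^T_t}\Big(\frac{1-q_t}{1-p_t}\Big)^{Z_t^T}.
$$
Summation by parts shows that on $\{Z_0^T=K\}$
\begin{equation}\label{tilt}
\log\Lambda_n=K\log\frac{K(T+1)}{T+2}+Z_n^T\log\frac{T-n+2}{n+K}+\sum_{t<n}Z_t^T\log\frac{T-t+2}{T-t}.
\end{equation}
The constant $\kappa$ enters through
\begin{equation}\label{kappa}
\lim_{T\to\infty}\frac1T\sum_{t<T/2}t\,\log\frac{T-t+2}{T-t}=\int_0^{1/2}\frac{2u}{1-u}\,du=\kappa .
\end{equation}

\begin{lem}\label{ld}
Fix $\alpha,t_0>0$, and let $A_T:=\{Z_t^T\ge\alpha t\mbox{ for }t_0\le t\le T/2\}$. For one tree:
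\begin{itemize}
\item[(i)] $P(A_T)\le e^{-\kappa\alpha T+o(T)}$.
\item[(ii)] If $0<\beta<\alpha_1\le\alpha$, there are $\theta,c>0$, depending only on $\beta$ and $\alpha_1$, such that $P(A_T,\,Z_n\le\beta n^2)\le e^{-(\kappa\alpha+c)T+o(T)}$ for $n=\lfloor\theta T\rfloor$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Take $K=1$ and $n=\lfloor T/2\rfloor$ in (\ref{tilt}). The middle term is nonnegative, so $\log\Lambda_n\ge\kappa\alpha T-o(T)$ on $A_T$. Since $E\Lambda_n=1$, the claim follows.

(ii) Choose $J>1$ large and then $\theta<\frac1{J+2}$ small, such that
$$
c':=\frac{\alpha_1}{J+1}-\frac{\alpha_1\theta}{1-\theta}-\frac\beta J>0 .
$$
Define $s\in[1-\frac1{Jn},1)$ by $s(1-\frac1{T-n+1})=1-\frac1{Jn}$, and condition on the $T$-reduced tree. A reduced vertex of generation $t<n$ with $k$ reduced children has $k+1$ gaps around these children. The gaps are filled independently with children that have no descendants in generation $T$. The number of vertices of generation $n$ coming from one gap has generating function
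$$
\frac{2-\psi(1)}{2-\psi(s)},\qquad \psi(s):=E[s^{Z_{n-t-1}};Z_{T-t-1}=0].
$$
By (a) this equals
$$
\frac{1+(T-t)^{-1}}{1+(n-t-1+Jn)^{-1}}\le\exp\Big(\frac1{T-n}-\frac1{(J+1)n}\Big)\le1 .
$$
On $A_T$ there are at least $2\sum_{t<n}Z_t^T\ge\alpha_1n^2-O(n)$ gaps. Since $s^{-\beta n^2}\le e^{\beta n/J+O(1)}$, the conditional probability of $\{Z_n\le\beta n^2\}$ is at most $e^{-c'n+o(n)}$. Now apply (i).
\end{proof}

\begin{prop}\label{upper}
For $0<\alpha<2/c^*$ we have $\Delta(\alpha)\le2-\kappa\alpha$, with strict inequality if $\alpha>2$.
\end{prop}
\begin{proof}
Let $\alpha'<\alpha$. Apart from the origin, $\Th_\alpha$ is covered by countably many sets of the form
$$
F=\{x\,:\ \delta\le|x|\le1,\ N(x,e^{2-t})\ge\alpha't\mbox{ for all }t\ge t_0\},\qquad t_0>2+\log(1/\delta).
$$
For $\delta\le|y|\le1$ let $Z_t^T(y)$ be the number of passages of $B$ from $\partial D(y,e^{-T})$ to $\partial D(y,e^{1-t})$ before it leaves $D(y,e)$. The process $1-\log|B-y|$ is a time-changed linear Brownian motion. Its starting point is reached from $1$ before $0$ with probability at least $(1+\log(1/\delta))^{-1}$. By (d), the joint law of the $Z_t^T(y)$, $t_0\le t\le T$, is therefore bounded by a constant times the law of the $Z_t^T$ under $P$.

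Take $O(e^{2T})$ points $y$ of the annulus such that the discs $D(y,e^{-T})$ cover it. If such a disc meets $F$, then $Z_t^T(y)\ge\alpha't$ for $t_0\le t\le T/2$. By Lemma \ref{ld}(i), Markov's inequality and the Borel--Cantelli lemma, the upper box dimension of $F$ is a.s. at most $2-\kappa\alpha'$. Letting $\alpha'\uparrow\alpha$ and using Theorem \ref{main} gives the first claim.

Now let $2<\beta<\alpha_1<\alpha'<\alpha$. Choose $\eps>0$ such that $u:=\log\frac{e-\eps}{1+\eps}$ satisfies $\beta u>2$. If $|y-y'|\le\eps e^{-n}$, then each passage counted by $Z^n_n(y)$ crosses the annulus around $y'$ with radii $(1+\eps)e^{-n}$ and $(e-\eps)e^{-n}$. The probability of more than $\beta n^2$ such passages before leaving $D(y',5)$ is at most $Ce^{-\beta un}$, and $O(e^{2n})$ points $y'$ suffice. Hence a.s., for all large $n$, we have $Z_n^n(y)\le\beta n^2$ simultaneously for all $y$. In the covering argument we may thus use Lemma \ref{ld}(ii), and we obtain $\Delta(\alpha)\le2-\kappa\alpha-c$.
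\end{proof}

We turn to the construction of attainable triples with $\gamma/a$ close to $\kappa$. In the next three lemmas $C$ denotes absolute constants.

\begin{lem}\label{rescue}
For each $m\ge1$ there is a law $R_m$ on forests with $m$ roots under which there is a.s. exactly one infinite ray, and which has the following property. For $d\ge1$ it has a density $\ell_d$ with respect to $P$ on $\F_d$, which equals $1$ outside an event $H_d\in\F_d$, and
$$
E[(1+\ell_d)^{3/2};H_d]\le Ce^{-m/(12d)}(1+d/m)^{1/2}.
$$
In particular, if $m$ is random and geometric with mean at least $L$, then
\begin{equation}\label{average}
E[(1+\ell_d)^{3/2};H_d]\le Cd/L,\qquad E\ell_d^{3/2}\le1+Cd/L .
\end{equation}
\end{lem}
\begin{proof}
Explore a $P$-forest in breadth-first order, revealing the children of one vertex at a time. Call a vertex active if it has been found but its children have not yet been revealed. The number of active vertices starts at $m$, decreases by at most one in each step, and a.s. reaches $0$. Stop when it first equals $m':=\lceil m/4\rceil$. Attach Kesten's tree to a uniformly chosen active vertex, and independent $P$-trees to the other active vertices. This defines $R_m$.

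Let $H_d$ be the event that, when we stop, children have been revealed only for vertices of generations less than $d$. Outside $H_d$ we have $\ell_d=1$. On $H_d$ all active vertices lie in generations at most $d$, and (c) gives $\ell_d=Z_d/m'$. Given the exploration, this variable has $P$-mean $1$ and variance at most $2d/m'$. By the Cauchy--Schwarz inequality its moment of order $\frac32$ is at most $(1+8d/m)^{1/2}$.

Again on $H_d$, the conditional $P$-probability of $\{Z_{2d}=0\}$ is at least $(\frac d{d+1})^{m'}$. Therefore
$$
P(H_d)\le\Big(\frac{2d}{2d+1}\Big)^m\Big(\frac{d+1}d\Big)^{m'}\le e^{1-m/(12d)} .
$$
This proves the first bound. Its sum over $m\ge1$ is at most $Cd$. A geometric law with mean at least $L$ has all its weights at most $1/L$, and (\ref{average}) follows.
\end{proof}

The next lemma produces, at the same order of cost, a branch point of the infinite rays at a uniformly distributed height.

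\begin{lem}\label{family}
For each $L\ge1$ there is a law $\nu$ on trees such that:
\begin{itemize}
\item[(i)] $\nu=P^L$ on $\F_L$, and the density $g_d$ of $\nu$ with respect to $P^L$ on $\F_{L+d}$ satisfies $E^Lg_d^{3/2}\le(1+Cd/L)^2$.
\item[(ii)] $\nu$-a.s. $I_t\in\{1,2\}$ for all $t$, and $I_t=I_L$ for $t\ge L$. Moreover
$$
\nu(I_t=2)=\frac{(L+1)\,t}{(2L+1)^2},\qquad 0\le t\le L .
$$
\end{itemize}
\end{lem}
\begin{proof}
Sample a $P^L$-tree up to generation $2L$, and distinguish three cases.
\begin{itemize}
\item If $Z_{2L}=0$, keep only the generations up to $L$, and continue generation $L$ by the law of Lemma \ref{rescue}.
\item If $Z^{2L}_L=1$, continue generation $2L$ by the law of Lemma \ref{rescue}.
\item If $Z_L^{2L}\ge2$, take the first generation in which the $2L$-reduced tree has more than one vertex, and take the first two of these vertices. Continue their two sets of descendants in generation $2L$ independently by Lemma \ref{rescue}. Continue the rest of generation $2L$ by $P$.
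\end{itemize}
There are two infinite rays in the third case and one otherwise. For $t\le L$ we have $I_t=2$ exactly if the sampled tree has $Z_t^{2L}\ge2$. By (a) and (b) this has probability $\frac{L+1}{2L+1}\cdot\frac t{2L+1}$, which proves (ii).

Clearly $\nu=P^L$ on $\F_L$. For $0\le d\le L$ let
$$
\varphi_d:=P(Z_{2L}>0|\F_{L+d})=1-\Big(1-\frac1{L-d+1}\Big)^{Z_{L+d}} .
$$
For $1\le d\le L$ we have $g_d=\varphi_d+(1-\varphi_0)\ell_d$, where $\ell_d$ and $H_d$ refer to the forest rooted at generation $L$. On $H_d$ this is at most $1+\ell_d$. Outside $H_d$ it equals $1+\xi$, where $\xi:=\varphi_d-\varphi_0\in[-1,1]$ has mean zero. Since $0\le(1+\xi)^{3/2}\le1+\frac32\xi+\frac12\xi^2$, (\ref{average}) gives
$$
E^Lg_d^{3/2}\le1+\tfrac12E^L\xi^2+Cd/L .
$$
If $d\le L/2$, then $\varphi_d$ is a $\frac2L$-Lipschitz function of $Z_{L+d}$. Hence $E^L\xi^2\le4L^{-2}\cdot2d\,E^LZ_L\le16d/L$. If $d>L/2$, then $E^L\xi^2\le1\le2d/L$.

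For $d>L$ we have $g_d=(1-\varphi_0)\ell_d+\mathbb{I}_{\{Z_{2L}>0\}}\ell'$, where $\ell'$ is a product of one or two densities $\ell_{d-L}$. These belong to the descendants in generation $2L$ of vertices of generation at most $L$. By (b), given the reduced tree up to those vertices, the numbers of descendants are independent and geometric with mean greater than $L$. So (\ref{average}) gives $E^Lg_d^{3/2}\le2\sqrt2\,(1+Cd/L)^2$. As $d>L$, the prefactor can be absorbed in $C$.
\end{proof}

For a measure $Q$ on forests and a sequence $h$, we write $Q\preceq h$ if $Q\le e^{h_n}P$ on $\F_n$ for every $n$. It is essential in the following that $C_0$ does not depend on $\eta$.

\begin{lem}\label{block}
There is an absolute constant $C_0\ge1$ with the following property. For every $\eta\in(0,1)$ there are $K$ and $M$ such that, for all large multiples $T$ of $10$, some probability measure $Q$ on forests with $K$ roots satisfies:
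\begin{itemize}
\item[(i)] $Q$-a.s., $|I_t-t\wedge T|\le\eta\,(t\wedge T)+M$ for all $t$.
\item[(ii)] $Q\preceq h$, where $h_n=C_0n+M$ for $n<T$, and $h_n=(\kappa+\eta)T+C_0T\log(n/T)$ for $n\ge T$.
\end{itemize}
\end{lem}
\begin{proof}
It suffices to prove this with $2\eta$ in place of $\eta$, for $\eta<\frac12$. Fix an integer $K\ge20/\eta^2$, and put $L=T/5$, $S=4L$.

{\it Step 1: construction.} Sample the generations up to $T$ with density $\Lambda_{T/2}$. Mark all vertices of the $T$-reduced forest up to generation $T/2$. For a marked vertex of generation $t\in[T/2,S)$, mark its first reduced child. If there is a second reduced child, mark it too with probability $\frac{T-t+1}{t+K}\le1$, using an independent coin.

By (b), given the marked forest, the subtrees of the marked vertices of generation $S$ are so far independent with law $P^L$. Continue them independently, so that each has the law $\nu$ of Lemma \ref{family}. Continue all other vertices of generation $T$ by $P$. Call the resulting law $Q^0$. Up to generation $S$, the vertices on infinite rays are a.s. exactly the marked ones.

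{\it Step 2: the number of rays.} The number of marked children of a marked vertex of generation $t<S$ has mean $1+\frac1{t+K}$ and variance at most $\frac2{t+K}$. Thus $I_t/(t+K)$, $t\le S$, is a martingale with mean $1$ and variance at most $2/K$. By Doob's inequality, with probability at least $\frac9{10}$,
\begin{equation}\label{g1}
|I_t-(t+K)|\le\eta(t+K)\quad\mbox{for all }t\le S.
\end{equation}
For $S\le t\le T$, Lemma \ref{family}(ii) shows that $I_t-I_S$ is conditionally binomial, with parameters $I_S$ and $\frac{t-S}S+O(\frac1T)$. It is also monotone in $t$. We apply Chebyshev's inequality at a bounded number of values of $t$. For large $T$ it follows that, with probability at least $\frac8{10}$, both (\ref{g1}) holds and $|I_t-I_St/S|\le\eta t$ for all $S\le t\le T$. Call this event $G_1$. Since $I_t=I_T$ for $t\ge T$, it implies (i) with $2\eta$ and any $M\ge3K$. By (\ref{tilt}) and (\ref{kappa}), for large $T$
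\begin{equation}\label{dip}
\Lambda_{T/2}\le e^{(\kappa+\eta)T}\quad\mbox{on }G_1 .
\end{equation}

{\it Step 3: generations $n\le T/2$.} The restriction of $Q^0$ to $\{Z_n^T\le2(n+K)\}$, an event which contains $G_1$, has on $\F_n$ the density
$$
V_n:=E\big[\Lambda_n\,\mathbb{I}_{\{Z_n^T\le2(n+K)\}}\,\big|\,\F_n\big].
$$
The sum in (\ref{tilt}) is at most $2Z_n^T$, so $\Lambda_n\le K^K(e^2\frac{T-n+2}{n+K})^{Z_n^T}$. Under $P$ and given $\F_n$, the variable $Z_n^T$ is binomial with parameters $Z_n$ and $\frac1{T-n+1}$. Hence
\begin{eqnarray*}
V_n&\le& K^K(16e^2)^{2(n+K)}E\Big[\Big(\frac{T-n+2}{16(n+K)}\Big)^{Z_n^T}\Big|\,\F_n\Big]\\
&\le& K^K(16e^2)^{2(n+K)}\exp\Big(\frac{Z_n}{8(n+K)}\Big).
\end{eqnarray*}
By (a), $E\exp(\frac{Z_n}{4(n+K)})\le2^K$. So $EV_n^2\le e^{20n+M_0}$, where $M_0$ depends only on $K$. Let $G_2$ be the event that $V_n\le e^{21n+M_0+3}$ for all $n\le T/2$. Markov's inequality gives $Q^0(G_1\setminus G_2)\le\sum_{n\ge0}e^{-n-3}<\frac1{10}$.

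{\it Step 4: generations $n\ge T$.} Adjoin the coins to $P$ and to $\F_n$. Then $Q^0$ has density $\Lambda_{T/2}\Pi_n$, where $\Pi_n$ is the product of the densities $g_{n-T}$ of the $I_S$ marked subtrees. On $\{I_S\le2T\}$, which contains $G_1$, Lemma \ref{family}(i) gives
$$
E_{Q^0}[\Pi_n^{1/2}|I_S]=\big(E^Lg_{n-T}^{3/2}\big)^{I_S}\le\Big(1+C\,\frac{n-T}L\Big)^{4T}\le(n/T)^{C'T},
$$
with an absolute constant $C'$. Let $G_3$ be the event that $\Pi_n\le n^4(n/T)^{2C'T}$ for all $n\ge T$. Then $Q^0(G_1\setminus G_3)\le\sum_{n\ge T}n^{-2}<\frac1{10}$.

Finally, let $Q$ be the law of the forest under $Q^0$ conditioned on $G_1\cap G_2\cap G_3$, an event of probability at least $\frac12$. For $n\le T/2$ the bound (ii) follows from the definition of $G_2$. For $n\ge T$ it follows from (\ref{dip}) and the definition of $G_3$, because $\log(2n^4)\le\eta T+T\log(n/T)$ for large $T$. For $T/2<n<T$ use the bound at $T$ and $\F_n\subset\F_T$.
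\end{proof}

\begin{prop}\label{glue}
Let $C_1:=2C_0+1$. For every $\eps\in(0,1)$ the triple $(1,C_1,\kappa+\eps)$ is attainable.
\end{prop}
\begin{proof}
Let $K_i,M_i$ be given by Lemma \ref{block} for $\eta_i=\frac1{i+1}$. Put $u_1=1$, and choose successively admissible values $T_i$ with
$$
T_i\ge u_i^2,\qquad T_i\ge(i+1)\sum_{j\le i+1}(K_j+M_j),\qquad u_{i+1}:=u_i+T_i .
$$
Take independent forests with the corresponding laws, and call their bounds $h^{(i)}$. Graft them on an independent Kesten tree, the roots of the $i$-th forest becoming the last $K_i$ children of the spine vertex of generation $u_i-1$. Let $Q$ be the law of the resulting tree. For $u_l\le t<u_{l+1}$, $l\ge2$, we have
$$
\sum_{i\le l}(t-u_i)\wedge T_i=t-1,\qquad \sum_{i\le l}(K_i+M_i)\le t/l .
$$
Since $\eta_i\to0$, Lemma \ref{block}(i) shows that $I_t/t\to1$ $Q$-a.s.

The tree up to generation $n$ and the position of the spine in generation $n$ determine the grafted forests up to that generation. Grafting a forest with $K$ roots multiplies the $P$-probability of a tree by $2^{-K}$ times that of the forest. By (c), the density of $Q$ on $\F_n$ is thus at most $Z_ne^{h_n}$, where
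$$
h_n:=\sum_{i:\,u_i\le n}\big(h^{(i)}_{n-u_i}+K_i\log2\big).
$$
Let $u_l\le n<u_{l+1}$, $l\ge2$. As $\sum_{i\le l-2}T_i\le u_{l-1}\le\sqrt n$, the bounds $h^{(i)}$ with $i\le l-2$ contribute $O(\sqrt n\log n)$. The bound $h^{(l-1)}$ contributes at most $(\kappa+\eta_{l-1})u_l+C_0(n-u_l)$, and $h^{(l)}$ at most $C_0(n-u_l)+M_l$. Since $\kappa<2C_0$, we conclude that, as $n\to\infty$,
\begin{equation}\label{profile}
h_n\le\kappa u_i+2C_0(n-u_i)+o(n),\quad\mbox{uniformly over all $i$ with }u_i\le n .
\end{equation}
In particular $h_n=O(n)$, so $Q(Z_n>n^3)\le e^{h_n}E[Z_n;Z_n>n^3]$ is summable by (a). Restrict $Q$ to a set of positive measure on which $Z_n\le Cn^3$ for all $n\ge1$. The factor $Z_n$ can then be absorbed in the term $o(n)$.

Let $w^n$ be the word of successive visits to the levels $0,1,4,\dots,n^2$ by the contour of the generations $0,\dots,n^2-1$. By (d), $w^n$ is $\F_{n^2}$-measurable, and under $P$ it has the law of the chain of section \ref{two}. Moreover $w=(w^n)\in\W$ and $U_j(w)=I_{j^2}$. So the image of $Q$, which we again call $Q$, is carried by $\W_1$.

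Let $k_i:=\lceil\sqrt{u_i}\,\rceil$. By (\ref{profile}), for all large $i$ and all words $v$ of order $n\ge k_i$,
$$
Q(v)\le e^{(\kappa+\eps)k_i^2+C_1(n^2-k_i^2)}P(v).
$$
This also implies (\ref{a1}) with $b=C_1$. It remains to put $Q_k=Q$ if $k=k_i$ for such an $i$, and $Q_k=0$ otherwise.
\end{proof}

\begin{cor}\label{explicit}
There is $\alpha_P\in(0,2]$ such that, for each $\alpha\in(0,2/c^*)$, almost surely
$$
\dim_H\Th_\alpha<\dim_P\Th_\alpha\le2-(2\log2-1)\alpha ,
$$
with equality on the right if and only if $\alpha\le\alpha_P$.
\end{cor}
\begin{proof}
Let $\theta\in(0,1]$ and $\eps\in(0,1)$. By Proposition \ref{glue}, (\ref{base}) and Lemma \ref{sum}, there is an attainable triple with $a=1/\theta$ and
$$
\frac ba\le\theta C_1+(1-\theta)c^*+\eps,\qquad\frac\gamma a\le\theta\kappa+(1-\theta)c^*+\eps .
$$
If $\alpha<2/c^*$, then $b/a<2/\alpha$ for small $\theta$ and $\eps$. Since $\kappa<0.61<c^*$, we get $\Delta(\alpha)>2-c^*\alpha$. By Theorem \ref{main} and (\ref{aqz}) this is the first inequality. The second is Proposition \ref{upper}.

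The choice $\theta=1$ shows that $\Delta(\alpha)=2-\kappa\alpha$ for $\alpha<2/C_1$. By the definition of $\Delta$, the ratio $(2-\Delta(\alpha))/\alpha$ is nondecreasing. By Proposition \ref{upper} it is at least $\kappa$, and it exceeds $\kappa$ for $\alpha>2$. Hence the values of $\alpha$ for which it equals $\kappa$ form an interval with end points $0$ and some $\alpha_P\in(0,2]$.

To see that $\alpha_P$ belongs to this interval, fix $\theta>0$. For $\alpha'<\alpha_P$ and $\eps>0$ take an attainable triple with $b/a<2/\alpha'$ and $\gamma/a\le\kappa+\eps$. Add to it the triple (\ref{base}) with $\theta a$ in place of $a$. Since $c^*<2/\alpha_P$, the sum is admissible in the definition of $\Delta(\alpha_P)$ when $\eps$ is small and $\alpha'$ is close to $\alpha_P$. Its ratio $\gamma/a$ is at most $\kappa+\eps+\theta(c^*+\eps)$. Letting $\eps$ and then $\theta$ tend to zero completes the proof.
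\end{proof}

\begin{rem}
The covering argument of Proposition \ref{upper} only uses that the lower limit of $N(x,r)/\log(1/r)$ is at least $\alpha$. For $\alpha\le\alpha_P$, the sets where this lower limit equals $\alpha$, or is at least $\alpha$, therefore also have packing dimension $2-(2\log2-1)\alpha$.
\end{rem}

\end{document}
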